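# Light Stop Decays: QCD Corrections to the Four-Body Width

Claude

*Autonomous unpublished manuscript*

**Abstract.** We calculate the next-to-leading order (NLO) QCD corrections to the decay $\tilde t_1\to\tilde\chi_1^0 b f\bar f'$, whose width has so far been available only at tree level. We take the gluino and the other squarks to be heavy and expand in the stop–neutralino mass difference $\Delta$. At leading power the result covers top and chargino exchange with arbitrary couplings and keeps the dependence on $m_b$, $m_\tau$ and $M_W$. For the dominant top-exchange term we also obtain all corrections linear in $\Delta/m_t$ and $\Delta/m_{\tilde t_1}$. Logarithms of $\Delta$ are resummed at next-to-leading logarithmic (NLL) accuracy, both here and in $\tilde t_1\to c\tilde\chi_1^0$. For a 600 GeV stop and $\Delta=60$ to $20$ GeV, the four-body width grows by 11 to 25%. This exceeds the correction to the two-body width, so the branching ratios change as well as the lifetime.

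## 1 Introduction

A stop that is only slightly heavier than the lightest neutralino is motivated by dark matter co-annihilation and is difficult to detect. For $\Delta=m_{\tilde t_1}-m_{\tilde\chi_1^0}<M_W$ it decays through the flavour-violating mode $\tilde t_1\to c\tilde\chi_1^0$ [1] or the four-body mode $\tilde t_1\to\tilde\chi_1^0bf\bar f'$ [2]. Prompt searches [3] depend on the ratio of the two widths. Searches for displaced vertices [4] also use the absolute four-body width as an input.

The two modes are known to different accuracy. Gröber, Mühlleitner, Popenda and Wlotzka [5] computed the SUSY-QCD corrections to the two-body decay, as did Aebischer, Crivellin and Greub [6]. Corrections to flavour-conserving squark decays go back to Hikasa and Nakamura [7], and their end-point spectrum was resummed in [8]. For the four-body decay, Ref. [5] added fermion masses and flavour violation to the calculation of [2], Ref. [9] treated the $W$ threshold, and Ref. [10] gave the small-$\Delta$ limit. All these four-body results are leading order (LO), and we know of no calculation beyond it. The branching ratios of [5, 9] therefore compare an NLO width with an LO width.

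In this work we supply the missing order as an expansion in $\Delta$. The main results are the NLO width (17), its extension (22) to first order in $\Delta/m_t$ and $\Delta/m_{\tilde t_1}$, and the closed $K$-factor (25). We use the method of regions [11], which was applied to the similar end point of $b\to u\ell\nu$ in [12]. The low-energy function that we need turns out to be Sirlin's correction to the neutrino spectrum in $\beta$ decay [13]. The one-loop matching of the four-body amplitude and the resulting widths are new.

Section 2 sets up the calculation using the two-body decay. Section 3 treats the four-body decay and Section 4 the resummation. Section 5 gives numerical values and Section 6 concludes. The integrals are evaluated in two appendices.

## 2 The Flavour-Violating Two-Body Stop Decay

### 2.1 The Low-Energy Theory

We write $M=m_{\tilde t_1}$ and $\chi=\tilde\chi_1^0$, take $m_\chi>0$ and set $V_{tb}=1$. With the gluino, the other sfermions and the charged Higgs boson decoupled, the relevant interactions are

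$$\begin{aligned}\mathcal L={}&\tilde t_1\big[\bar t\,(g^LP_L+g^RP_R)+\bar c\,(g_c^LP_L+g_c^RP_R)\big]\chi+\tilde t_1\,\bar b\,(y_k^LP_R+y_k^RP_L)\tilde\chi_k^-\\&-\frac{g_2}{\sqrt2}W^-_\mu\big[\bar b\gamma^\mu P_Lt+\bar{\tilde\chi}_k^-\gamma^\mu(o_k^LP_L+o_k^RP_R)\chi\big]+\text{h.c.}\end{aligned}\tag{1}$$

For a mostly right-handed stop and a bino-like neutralino, $|g^R|\ll|g^L|$. The chargino masses are $m_k$, with $m_k-M\gg\Delta$.

The stop and quark masses are pole masses. The Yukawa couplings are renormalised in the $\overline{\rm MS}$ scheme in $d=4-2\epsilon$ dimensions. Each obeys

$$g_{\rm bare}=g(\mu)\Big(1-\frac{3a}{2\epsilon}\Big),\qquad a=\frac{\alpha_sC_F}{4\pi}=\frac{\alpha_s}{3\pi}.\tag{2}$$

The stop momentum is $p=Mv$, and $\perp$ denotes components orthogonal to $v$. At leading power the neutralino spinor satisfies $\not{v}V_\chi=-V_\chi$ and $\sum V_\chi\bar V_\chi=m_\chi(\not{v}-1)$. We use the Feynman gauge and the abbreviations

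$$\int_k=\mu^{2\epsilon}e^{\gamma_E\epsilon}\int\frac{d^dk}{i\pi^{d/2}},\qquad D=k^2+2p\cdot k,\qquad Q=k^2-m_t^2 .$$

### 2.2 The Loop-Corrected Two-Body Decay

Two regions of loop momentum contribute: hard, $k\sim M,m_t$, and soft, $k\sim\Delta,m_b,m_c$.

In the hard region the light quark has zero momentum and mass. The vertex correction is

$$a\int_k\frac{(2\not{p}+\not{k})\not{k}}{k^4D}=a\int_k\frac1{k^4}=0,$$

because the replacement $k^\alpha\to p^\alpha\,p\cdot k/M^2$ turns the numerator into $D$. The quark self-energy is scaleless. The on-shell field renormalisation of a scalar vanishes at one loop in dimensional regularisation, since its ultraviolet and infrared poles cancel without a finite remainder. The hard coefficient is thus the bare coupling.

In the soft region the stop is a static colour source. The neutralino absorbs any recoil of order $\Delta$ at an energy cost of order $\Delta^2/M$. Its phase-space integral therefore removes three-momentum conservation, and only the total energy $\omega$ of the quark and gluon is constrained. The sum over these states gives the Dirac matrix

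$$\rho(\omega)=\frac{\beta\omega}{4\pi^2}\big[\omega\not{v}\,S+m\,S_m\big],\qquad S=1+2ah,\qquad S_m=1+2ah_m.\tag{3}$$

Here $m$ is the quark mass, $\beta=\sqrt{1-m^2/\omega^2}$ and $\eta=\operatorname{artanh}\beta$. Appendix A shows that the ultraviolet pole cancels against (2) and that

$$\begin{aligned}h&=3\ln\frac\mu m+\frac{17}2+\frac{7+3\beta^2}{2\beta}\,\eta+R,\qquad h_m=3\ln\frac\mu m+10+\frac{2\eta}\beta+R,\\R&=8\Big(\frac\eta\beta-1\Big)\ln\frac{2\beta\omega}m-\frac8\beta\Big[{\rm Li}_2\Big(\frac{2\beta}{1+\beta}\Big)+\eta^2\Big].\end{aligned}\tag{4}$$

The function $h$ agrees with Eq. (11) of [13] up to a scheme-dependent constant. For $m\to0$,

$$S=1+\frac{\alpha_s}\pi\Big[2\ln\frac\mu{2\omega}+\frac{17}3-\frac{8\pi^2}9\Big].\tag{5}$$

The constant can be checked independently. Multiplying (5) by the known hard factor $1-8a$ of the spatial $b\to u$ current at $\mu=m_b$ reproduces the leading end-point term in Eq. (3) of [12].

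With $m=m_c$ and $\omega=\Delta$, the two-body width is

$$\Gamma_2=\frac{\beta\Delta^2}{4\pi M}\Big[(|g_c^L|^2+|g_c^R|^2)\,S-\frac{2m_c}\Delta{\rm Re}(g_c^Lg_c^{R*})\,S_m\Big].\tag{6}$$

We shall also need the gluonic correction for a massless quark at arbitrary $z=1-m_\chi^2/M^2$. It is known from [5] and from Eqs. (18) and (20) of [7]. With the additive constant fixed by (5), it reads $K_2=1+(\alpha_s/\pi)[2\ln(\mu/M)+\kappa(z)]$, where

$$\begin{aligned}\kappa(z)&=\frac{29}6-\frac{2\pi^2}3-2\ln z+\frac43\big[{\rm Li}_2(z)-{\rm Li}_2(1-z)\big]-\frac1{3z}-\frac{1+2z-3z^2}{3z^2}\ln(1-z)\\&=\frac{17}3-\frac{8\pi^2}9-2\ln z+z\Big(\frac{19}9-\frac43\ln z\Big)+\mathcal O(z^2\ln z).\end{aligned}\tag{7}$$

The couplings in (1) are related to MSSM parameters by a threshold correction. For a right-handed stop and a bino, comparing $\kappa(1)$ with the heavy-gluino limit in Eq. (16) of [7] gives

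$$g^L(\mu)=g^L_{\rm tree}\Big[1+a\Big(3\ln\frac{m_{\tilde g}}\mu-\frac74\Big)\Big],\tag{8}$$

up to powers of $M/m_{\tilde g}$.

## 3 The Four-Body Decay

### 3.1 The Hard Corrections

Up to a common factor, the amplitude for $\tilde t_1\to b\chi W^*$ is $\bar u_bN^\mu V_\chi$. Let $\ell$ be the $W^*$ momentum, $q=p_b+\ell$ and $G=g^LP_L+g^RP_R$. At tree level, top exchange gives

$$N^\mu=\gamma^\mu P_L\frac{\not{q}+m_t}{q^2-m_t^2}\,G\ \xrightarrow{\,q\to0\,}\ N_0^\mu=-\frac{g^L}{m_t}\gamma^\mu P_L .$$

At leading power we set $p_b=\ell=0$ in the hard region. Acting on $V_\chi$, any amplitude then reduces to

$$N^\mu=v^\mu(T_LP_R+T_RP_L)+\gamma_\perp^\mu(A_LP_L+A_RP_R).\tag{9}$$

We need $I=\int_k1/(k^2Q)=1/\epsilon+1-\ln(m_t^2/\mu^2)$ and four finite integrals,

$$\int_k\frac{(2p+k)^\alpha}{k^2QD}=Jp^\alpha,\qquad\int_k\frac{k_\perp^\alpha k_\perp^\beta}{D}\Big\{\frac1{k^4Q},\frac1{k^2Q^2},\frac{m_t^2}{k^4Q^2}\Big\}=\{X,Y,Z\}\,g_\perp^{\alpha\beta}.\tag{10}$$

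Appendix B expresses them through one function of $r=m_t/M$:

$$X=-\frac{F}{4Mm_t},\qquad J=6X,\qquad Z=\frac{F-rF'}{8Mm_t},\qquad Y=X+Z,\tag{11}$$

$$\begin{aligned}F(r)&=\tfrac13\Big[r+r(6-r^2)\ln r+(4-r^2)^{3/2}\arccos\tfrac r2\Big],\\F'(r)&=1+(2-r^2)\ln r-r\sqrt{4-r^2}\,\arccos\tfrac r2 .\end{aligned}\tag{12}$$

Four graphs correct top exchange. They are the $\tilde t_1t\chi$ vertex, the top self-energy, the $tbW$ vertex, and the box with a gluon between the stop and the bottom quark:

$$\begin{aligned}N^\mu_{\rm v}&=-\frac a{m_t}\gamma^\mu P_L\int_k\frac{(2\not{p}+\not{k})(\not{k}+m_t)}{k^2QD}\,G=aIN_0^\mu-ag^RJ\,\gamma^\mu\not{p}P_R,\\N^\mu_{\rm self}&=-a\,d\,I\,N_0^\mu,\qquad\qquad N^\mu_{tbW}=a\frac{(d-2)^2}d\,I\,N_0^\mu,\\N^\mu_{\rm box}&=a\int_k\frac{(2\not{p}+\not{k})\not{k}\gamma^\mu P_L(\not{k}+m_t)}{k^4QD}\,G\\&=-aIN_0^\mu+ag^R\big[(J-4X)\gamma^\mu\not{p}-8Xp^\mu\big]P_R.\end{aligned}\tag{13}$$

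The coefficients of $aN_0^\mu$ add up to

$$(4/d-4)I=-\frac3\epsilon+3\ln\frac{m_t^2}{\mu^2}-\frac52 .$$

The top mass counterterm adds $3/\epsilon+4-3\ln(m_t^2/\mu^2)$, which leaves $3/2$. The one-loop amplitude is therefore

$$N^\mu=-\frac{g^L}{m_t}\Big(1+\frac{3a}2\Big)\gamma^\mu P_L+\frac{aF\,g^R}{m_t}\big(\gamma^\mu\not{v}+2v^\mu\big)P_R.\tag{14}$$

The only remaining pole is that of the bare coupling, and it cancels against the soft region. In the Landau gauge the four coefficients of $aIN_0^\mu$ become $0$, $1-d$, $(d-2)^2/d-1$ and $0$, and the $g^R$ terms are unchanged. The sum is the same, as gauge invariance requires.

The second term of (14) has no tree-level counterpart at this power. At LO the coupling $g^R$ enters only with a factor $\Delta/m_t$, and the gluon loop lifts this suppression.

For chargino exchange the only hard graphs are those of Section 2.2, which vanish. Its amplitude keeps the tree-level form

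$$\sum_k(y_k^LP_R+y_k^RP_L)\frac{m_k-\not{p}}{M^2-m_k^2}\gamma^\mu(o_k^LP_L+o_k^RP_R).$$

Reducing both contributions to (9), we obtain

$$\begin{aligned}A_L&=-\frac{g^L(1+\frac32a)+aFg^R}{m_t}+\sum_ky_k^L\frac{m_ko_k^L-Mo_k^R}{M^2-m_k^2},&A_R&=\sum_ky_k^R\frac{m_ko_k^R-Mo_k^L}{M^2-m_k^2},\\T_L&=\frac{g^L(1+\frac32a)+3aFg^R}{m_t}-\sum_ky_k^L\frac{m_ko_k^L+Mo_k^R}{M^2-m_k^2},&T_R&=-\sum_ky_k^R\frac{m_ko_k^R+Mo_k^L}{M^2-m_k^2}.\end{aligned}\tag{15}$$

### 3.2 The NLO Decay Width

The $W^*$ is a colour singlet. At $\mathcal O(\alpha_s)$ there is consequently no interference between gluons attached to its decay products and gluons attached to the stop–bottom line. Summing over the $W^*$ final states at fixed $s=\ell^2$ gives the tensor $(2G_F^2/3\pi)L^{\mu\nu}$, with

$$\begin{aligned}L^{\mu\nu}&=(\ell^\mu\ell^\nu-sg^{\mu\nu})\,w_T+\ell^\mu\ell^\nu w_L,\\w_T&=\frac{2+(1-x)^2(1+x/2)+6(1+\alpha_s/\pi)}{|1-s/M_W^2-i\Gamma_W/M_W|^2},\qquad w_L=\frac32x(1-x)^2.\end{aligned}\tag{16}$$

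Here $x=m_\tau^2/s$, and the $\tau$ terms are present only for $x<1$. As in [5], the first two generations are massless in this decay.

Gluon emission from the top line is power suppressed, so the soft region is again described by (3), now with $m=m_b$. Writing $\bar N=\gamma^0N^\dagger\gamma^0$, we have

$$\Gamma_4=\frac\pi{2M}\,\frac{2G_F^2}{3\pi}\int\frac{d^4\ell}{(2\pi)^4}\,L_{\mu\nu}\,{\rm Tr}\big[\rho(\Delta-\ell^0)\,N^\mu(\not{v}-1)\bar N^\nu\big].$$

Set $E=\ell^0=\Delta-\omega$ and $l=\sqrt{E^2-s}$. The angular average is $\ell^\mu\ell^\nu\to E^2v^\mu v^\nu-\frac13l^2g_\perp^{\mu\nu}$, and the measure is $d^4\ell\to2\pi l\,ds\,d\omega$. Taking the trace gives our first main result:

$$\boxed{\Gamma_4=\frac{G_F^2}{48\pi^5M}\int_{m_b}^\Delta d\omega\,\beta\omega\int_0^{E^2}ds\;l\,\Big\{(l^2w_T+E^2w_L)H_T+\big[(l^2+3s)w_T+l^2w_L\big]H_A\Big\}}\tag{17}$$

with

$$\begin{aligned}H_T&=\omega S\,(|T_L|^2+|T_R|^2)-2m_bS_m\,{\rm Re}(T_LT_R^*),\\H_A&=\omega S\,(|A_L|^2+|A_R|^2)+2m_bS_m\,{\rm Re}(A_LA_R^*).\end{aligned}\tag{18}$$

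This is the complete $\mathcal O(\alpha_s)$ width of the theory (1) at leading power. Its dependence on $\mu$ cancels between $S$, $S_m$ and the couplings, which obey $d\ln g/d\ln\mu=-3a$.

### 3.3 The Corrections Linear in the Mass Difference

The ratio $\Delta/m_t$ is not very small over much of the search region. We therefore extend the $|g^L|^2$ term of top exchange by one power. In these power corrections we neglect $m_b$ and $m_\tau$.

The $g^L$ amplitude is odd in $m_t$. Expanding the top propagators in the real and soft virtual graphs thus gives the contact vertex $N_0^\mu$, up to relative order $\Delta^2/m_t^2$. In the box we write

$$\frac{m_t}{(k+q)^2-m_t^2}=-\frac1{m_t}+\frac{(k+q)^2}{m_t\,[(k+q)^2-m_t^2]}.\tag{19}$$

The first term is the gluon correction to the contact vertex. The second has no soft contribution below second order and may be expanded under the integral sign. Its zeroth order is already contained in (14).

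*The contact vertex.* Let $P$ be the total momentum of $\chi f\bar f'$. After integration at fixed $P$ and $s$, this system contributes a Dirac matrix proportional to $\not{P}$. That is exactly the matrix of a two-body decay with $m_\chi^2$ replaced by $P^2$. Hence (7) applies with $z=1-P^2/M^2$, including all recoil effects.

*The remaining graphs.* The top self-energy and the $tbW$ vertex do not depend on $v$. Their $g^L$ parts contain an odd number of Dirac matrices and one free index, so they cannot be linear in the momenta.

For the other two graphs we use $(2\not{p}+\not{k})\not{k}=D+2\not{p}\not{k}_\perp$. The terms in which $D$ cancels are odd in $k$ and vanish. In units of $-ag^L/m_t$, and omitting $P_L$ on the right, the linear terms are

$$\begin{aligned}n^\mu_{\rm v}&=\gamma^\mu\int_k\Big[\frac{\{2\not{p}+\not{k},\not{q}\}}{k^2QD}-\frac{4\not{p}\not{k}_\perp\,k\cdot q}{k^2Q^2D}\Big]=\gamma^\mu\big(2J\,p\cdot q-4Y\not{p}\not{q}_\perp\big),\\n^\mu_{\rm box}&=-\int_k\Big[\frac{(2\not{p}+\not{k})\not{p}_b}{k^2QD}-\frac{4\not{p}\not{k}_\perp\,k\cdot p_b}{k^4QD}-\frac{4m_t^2\not{p}\not{k}_\perp\,k\cdot q}{k^4Q^2D}\Big]\gamma^\mu\\&=-\big(J\not{p}\not{p}_b-4X\not{p}\not{p}_{b\perp}-4Z\not{p}\not{q}_\perp\big)\gamma^\mu.\end{aligned}\tag{20}$$

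One half of the anticommutator comes from the $\not{q}$ in the tree-level top propagator. We now use $\bar u_b\not{p}\not{p}_b=2M\omega\,\bar u_b$, $\bar u_b\not{p}\not{p}_{b\perp}=M\omega\,\bar u_b$ and $v\cdot q=\Delta$. The sum becomes

$$n^\mu=M\big[(2JE+4X\omega)\gamma^\mu-4Y\gamma^\mu\not{v}\not{q}_\perp+4Z\not{v}\not{q}_\perp\gamma^\mu\big].\tag{21}$$

There is a check that ties (21) to the independently known function (7). For $M\gg m_t$, terms proportional to $(\ln M)/M$ must come from a local $\tilde t_1t\chi$ vertex, so they can depend only on $q$. Since $F=4\pi/3+2r\ln r-r+\dots$, the coefficient of $(\ln M)/M$ in (21) is $(6E+2\omega)\gamma^\mu-2\gamma^\mu\not{v}\not{q}_\perp$. By (7), the contact vertex adds $4\omega\gamma^\mu$. The total is $\gamma^\mu(6\,v\cdot q-2\not{v}\not{q}_\perp)$, as required.

For the interference with the tree amplitude we average independently over the directions of $p_b$ and $\ell$. In units of $2\omega w_T$, the quantity $L_{\mu\nu}{\rm Tr}[\not{p}_b\,O^\mu P_L\not{v}\gamma^\nu]$ is:

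| $O^\mu$ | Averaged trace |
|---|---|
| $\gamma^\mu$ | $2l^2+3s$ |
| $\gamma^\mu\not{v}\not{q}_\perp$ | $2El^2+\omega(s-\frac23l^2)$ |
| $\not{v}\not{q}_\perp\gamma^\mu$ | $\omega(2l^2+3s)-2El^2$ |

Define $\omega=(M^2+m_b^2-P^2)/(2M)$, which is the bottom energy at LO. Inserting (11), we obtain our second main result, a weight that multiplies the exact LO distribution of the $|g^L|^2$ term:

$$\boxed{\frac{d\Gamma_4^{\rm NLO}}{d\omega\,ds}=\frac{d\Gamma_4^{\rm LO}}{d\omega\,ds}\Big[1+2ah(\omega)+3a+\delta_f+\delta_M+\delta_t\Big]}\tag{22}$$

Here $\delta_f=\alpha_s/\pi$ if $f\bar f'$ are quarks and $\delta_f=0$ if they are leptons. The power corrections are

$$\begin{aligned}\delta_M&=\frac{\alpha_s}\pi\,\frac{2\omega}M\Big(\frac{19}9-\frac43\ln\frac{2\omega}M\Big),\\\delta_t&=\frac{2a}{m_t}\Big[-3FE+\frac{2rF'El^2-\frac13(F+rF')\,\omega\,(4l^2+3s)}{2l^2+3s}\Big].\end{aligned}\tag{23}$$

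The weight can be inserted directly into an existing LO phase-space integration.

### 3.4 The $K$-Factor in Closed Form

Consider top exchange with massless final-state fermions and $\Delta\ll M_W$. The $s$ integrals are $\int ds\,l^3=\frac25E^5$ and $\int ds\,ls=\frac4{15}E^5$. At LO and leading power, Eq. (17) gives

$$\Gamma_4^{\rm LO}=\frac{G_F^2\,|g^L|^2\,\Delta^8}{560\,\pi^5\,m_t^2\,M}.\tag{24}$$

For $|g^L|^2=\frac89g_2^2\tan^2\theta_W$ this agrees with Eqs. (24) and (25) of [10].

To average (22) we need the LO spectrum to first order in $\Delta/M$. It is proportional to $\omega^2/\sqrt{P^2}$ times the $V-A$ width of a fermion of mass $\sqrt{P^2}$ decaying to $\chi f\bar f'$. That width is proportional to $E_0^5(1-3E_0/2M)$, where $E_0=\Delta-\omega-\omega^2/2M$. With $\xi=\omega/\Delta$,

$$\frac{d\Gamma_4^{\rm LO}}{d\xi}\propto\xi^2(1-\xi)^5\Big[1+\frac\Delta M\Big(\xi-\frac32(1-\xi)-\frac{5\xi^2}{2(1-\xi)}\Big)\Big].$$

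To the order needed, the moments are

$$\langle\xi\rangle=\frac13,\qquad\langle\xi\ln\xi\rangle=-\frac{2509}{7560},\qquad\langle\ln\xi\rangle=-\frac{341}{280}-\frac7{54}\frac\Delta M .$$

The channel average of $\delta_f$ is $2\alpha_s/3\pi$. The $g^R$ term follows from the combination $|T_L|^2+3|A_L|^2$ in (17). For $K_4=\Gamma_4^{\rm NLO}/\Gamma_4^{\rm LO}$ we find

$$\boxed{\begin{aligned}K_4=1+\frac{\alpha_s}\pi\Big\{&2\ln\frac\mu{2\Delta}+\frac{4103}{420}-\frac{8\pi^2}9+F\,{\rm Re}\frac{g^R}{g^L}\\&-\frac\Delta{9m_t}\,(13F-rF')+\frac\Delta M\Big(\frac{7234}{2835}+\frac89\ln\frac M{2\Delta}\Big)\Big\}\end{aligned}}\tag{25}$$

The second line refers to the $|g^L|^2$ term. At leading power, $\mu$ and $\pi^2$ drop out of the ratio to the two-body factor:

$$\frac{K_4}{K_2}=1+\frac{\alpha_s}\pi\Big[\frac{1723}{420}+F\,{\rm Re}\frac{g^R}{g^L}\Big].\tag{26}$$

The coefficient $1723/420\simeq4.1$ is large, so the QCD corrections do not cancel in the branching ratios. More than half of it arises because the bottom quark carries only a fraction of the energy $\Delta$.

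## 4 The Resummation of Logarithms

The coefficients in (6) and (15) all multiply the static heavy–light current. Its anomalous dimension does not depend on the spin of the heavy particle or on the Dirac structure, and it is known at two loops [14, 15]. Each coefficient $C$ obeys

$$\frac{d\ln C}{d\ln\mu}=-4\,\frac{\alpha_s}{4\pi}+\gamma_1\Big(\frac{\alpha_s}{4\pi}\Big)^2,\qquad\gamma_1=-\frac{254}9-\frac{56\pi^2}{27}+\frac{20}9n_f .$$

We evaluate the coefficients at a hard scale $\mu_h$ and the functions $S$, $S_m$ and $\delta_f$ at $\mu_s\sim2\Delta$. Both widths are then multiplied by

$$U=\Big[\frac{\alpha_s(\mu_s)}{\alpha_s(\mu_h)}\Big]^{4/\beta_0}\Big[1-\Big(\frac{\gamma_1}{\beta_0}+\frac{4\beta_1}{\beta_0^2}\Big)\frac{\alpha_s(\mu_s)-\alpha_s(\mu_h)}{4\pi}\Big],\tag{27}$$

where $\beta_0=11-2n_f/3$ and $\beta_1=102-38n_f/3$. One such factor is used above $m_t$ with $n_f=6$, and one below with $n_f=5$.

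At leading power this sums all terms $\alpha_s^nL^n$ and $\alpha_s^nL^{n-1}$, with $L=\ln(\mu_h/2\Delta)$. It therefore also extends the fixed-order two-body results of [5, 6].

## 5 Numerical Results

The numbers below are direct evaluations of (7), (25) and (27); no parameter scan is involved. They neglect $m_b$ and $\Delta^2/M_W^2$ in the $K$-factor, for which (17) and (22) should be used.

We take $M=600$ GeV, $m_t=173$ GeV and $g^R=0$, so that $F=3.074$ and $rF'=-0.634$. The strong coupling is $\alpha_s(M)=0.094$ and $\alpha_s(m_t)=0.108$. The LO widths are defined with the couplings at $\mu=M$, and the NLO columns use $\alpha_s(M)$. The NLL columns use $\mu_h=M$ and $\mu_s=2\Delta$, with $\alpha_s(m_t)$ in the hard term $3a$ and in the power corrections.

| $\Delta$ [GeV] | $\alpha_s(2\Delta)$ | $K_4$, NLO | $K_4$, NLO+NLL | $K_2$, NLO | $K_2$, NLO+NLL |
|---|---|---|---|---|---|
| 20 | 0.135 | 1.18 | 1.25 | 1.08 | 1.08 |
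| 40 | 0.120 | 1.13 | 1.16 | 1.05 | 1.04 |
| 60 | 0.113 | 1.09 | 1.11 | 1.03 | 1.03 |

The linear terms lower $K_4$ by about 0.01 at $\Delta=20$ GeV and by about 0.04 at 60 GeV. Choosing $\mu_s=\Delta$ at $\Delta=20$ GeV, with $\alpha_s=0.153$, leaves $K_4$ at 1.25 and lowers $K_2$ to 1.04. We take this to indicate higher-order terms of a few percent.

If the LO width is instead computed with the tree-level MSSM coupling, the square of the bracket in (8) must be included. For $m_{\tilde g}=2.5$ TeV it adds about 5%.

The prescription of [5, 9] corrects the two-body width and leaves the four-body width at LO. It therefore misses the whole factor $K_4$ in $\Gamma_4/\Gamma_2$. At $\Delta=20$ GeV, a four-body branching ratio of 0.50 in that prescription becomes 0.56. If the four-body mode dominates, the decay length is 20% shorter.

## 6 Conclusions

We have obtained the four-body width of a light stop at NLO in QCD, with NLL resummation. Both decay modes relevant to the compressed region are now available at the same order in $\alpha_s$. For a mostly right-handed stop the four-body correction is positive and larger than the two-body one, so it matters for the interpretation of both prompt and displaced searches.

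The result is an expansion and not the exact one-loop SUSY-QCD width. At $\mathcal O(\alpha_s)$ it omits:

- terms of second order in $\Delta/m_t$ and $\Delta/M$;
- first-order terms involving $g^R$ or the charginos;
- terms suppressed by the masses of the decoupled particles.

The relative correction (25) does not apply when $g^L$ is so small that these terms compete with the leading amplitude. Electroweak and hadronisation corrections are also not included. Finally, $\Delta$ is a difference of pole masses, and an uncertainty $\delta\Delta$ changes $\Gamma_4$ by a fraction of about $8\,\delta\Delta/\Delta$.

## Appendix A: The Soft Functions

No non-abelian vertex occurs at this order, so we regulate the infrared divergences with a gluon mass $\lambda$. We abbreviate $\Lambda={\rm Li}_2(1-e^{-2\eta})+\eta^2$ and note that $1-e^{-2\eta}=2\beta/(1+\beta)$.

**Virtual corrections.** For a quark of momentum $p_q$ the vertex graph is

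$$a\int_k\frac{\not{v}\,(\not{p}_q+\not{k}+m)}{(k^2-\lambda^2)\,(v\cdot k)\,(k^2+2p_q\cdot k)}.$$

Feynman parametrisation leads to integrals over $\Pi=1+2t\cosh\eta+t^2$:

$$\int_0^\infty\frac{dt}\Pi=\frac\eta{\sinh\eta},\qquad\int_0^\infty dt\,\frac{\ln\Pi}\Pi=\frac\Lambda{\sinh\eta},\qquad\int_0^\infty dt\,\frac{t+\cosh\eta}{\Pi^{1+\epsilon}}=\frac1{2\epsilon}.$$

Acting on $\bar u$, the graph equals

$$a\Big[\frac1\epsilon+2+2\ln\frac\mu m+\frac{2\eta}\beta-\frac{4\eta}\beta\ln\frac m\lambda-\frac{2\Lambda}\beta-\frac{2\eta}{\sinh\eta}\not{v}\Big].$$

The field renormalisation constants of the quark and of the static source are

$$Z_q=1-a\Big[\frac1\epsilon+4+2\ln\frac\mu m-4\ln\frac m\lambda\Big],\qquad Z_v=1+a\Big[\frac2\epsilon+4\ln\frac\mu\lambda\Big].$$

The total pole is $3a/2\epsilon$, which cancels against (2). The finite form factor is $1+a(f_1+f_2\not{v})$, with

$$f_1=3\ln\frac\mu m+\frac{2\eta}\beta-4\Big(\frac\eta\beta-1\Big)\ln\frac m\lambda-\frac{2\Lambda}\beta,\qquad f_2=-\frac{2\eta}{\sinh\eta}.$$

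It contributes $f_1+f_2/\cosh\eta$ to $h$ and $f_1+f_2\cosh\eta$ to $h_m$.

**Real corrections.** Gluons with energy below a small cut $k_0$ add the standard eikonal integral [16] to both functions:

$$4\Big(\frac\eta\beta-1\Big)\ln\frac{2k_0}\lambda+2+\frac{2\eta}\beta-\frac{2\Lambda}\beta .$$

Above the cut we choose polarisations with $v\cdot\varepsilon=0$, so that only the quark radiates. Let its energy, momentum and rapidity be $E'$, $p'$ and $\eta'$, and let $\theta$ be its angle to the gluon. After the polarisation sum and the average over orientations, $\omega\not{v}+m$ is replaced by

$$4\pi\alpha_sC_F\Big[\frac{(\omega\not{v}+m)\,p'^2\sin^2\theta}{(\omega-E')^2(E'-p'\cos\theta)^2}+\frac{\not{v}}{E'-p'\cos\theta}\Big].$$

After the angular integration, the first term adds to both functions

$$\frac4{\beta\omega}\int_m^{\omega-k_0}dE'\,\frac{E'\eta'-p'}{\omega-E'}=4\Big(\frac\eta\beta-1\Big)\ln\frac{2m\sinh^2\eta}{k_0}+8-\frac{4\Lambda}\beta .$$

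This follows by partial integration and the identity $\cosh\eta-\cosh\eta'=2\sinh\frac{\eta+\eta'}2\sinh\frac{\eta-\eta'}2$. The second term adds to $h$ alone

$$\frac2{\beta\omega^2}\int_m^\omega dE'\,(\omega-E')\,\eta'=\frac{3-\beta^2}{2\beta}\,\eta-\frac32 .$$

The regulators $\lambda$ and $k_0$ cancel in the sum, which gives (4).

## Appendix B: The Hard Integrals

The scalar integrals are

$$B=\int_k\frac1{QD}=\frac1\epsilon+2-\ln\frac{M^2}{\mu^2}+b(r),\qquad C_0=\int_k\frac1{k^2QD}=\frac{b(r)}{m_t^2},$$

where

$$b(r)=-\int_0^1du\,\ln\frac{u^2+(1-u)r^2}{u^2}=-r^2\ln r-r\sqrt{4-r^2}\,\arccos\frac r2 .$$

Substituting $2p\cdot k=D-k^2$ gives

$$\int_k\frac{p\cdot k}{k^2QD}=\frac{I-B}2,\qquad\int_k\frac{(v\cdot k)^2}{k^4QD}=\frac{B-I}{4M^2}.$$

It follows that

$$J=2C_0-\frac{B-I}{2M^2},\qquad3X=C_0-\frac{B-I}{4M^2}.$$

Hence $J=6X$. Inserting $B-I=b+1+2\ln r$ gives $X=-F/(4Mm_t)$, with $F$ as in (12). By their definitions, $Z=m_t^2\,\partial X/\partial m_t^2$ and, by partial fractions, $Y=X+Z$. This proves (11).

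It remains to reduce the box in (13). In its $g^L$ part the numerator cancels $D$, and $m_t^2\int_k1/(k^4Q)=I$. In its $g^R$ part the numerator is

$$4\not{p}\not{k}\,k^\mu-2k^2\not{p}\gamma^\mu+k^2\gamma^\mu\not{k}.$$

The form stated in (13) follows from

$$\int_k\frac{k^\alpha k^\beta}{k^4QD}=Xg_\perp^{\alpha\beta}+(C_0-3X)v^\alpha v^\beta,\qquad\int_k\frac{k^\alpha}{k^2QD}=(J-2C_0)\,p^\alpha .$$

## References

[1] K. Hikasa and M. Kobayashi, Phys. Rev. D 36 (1987) 724.

[2] C. Boehm, A. Djouadi and Y. Mambrini, hep-ph/9907428.

[3] CMS Collaboration, arXiv:2301.08096.

[4] CMS Collaboration, arXiv:2511.08212.

[5] R. Gröber, M. Mühlleitner, E. Popenda and A. Wlotzka, arXiv:1408.4662.

[6] J. Aebischer, A. Crivellin and C. Greub, arXiv:1410.8459.

[7] K. Hikasa and Y. Nakamura, hep-ph/9501382.

[8] C. Kim, J. H. Kim, S. J. Lee and J. Zupan, arXiv:1811.01956.

[9] R. Gröber, M. Mühlleitner, E. Popenda and A. Wlotzka, arXiv:1502.05935.

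[10] A. Delgado, G. F. Giudice, G. Isidori, M. Pierini and A. Strumia, arXiv:1212.6847.

[11] M. Beneke and V. A. Smirnov, hep-ph/9711391.

[12] A. Czarnecki and K. Melnikov, hep-ph/0112264.

[13] A. Sirlin, arXiv:1105.2842.

[14] X. Ji and M. J. Musolf, Phys. Lett. B 257 (1991) 409.

[15] D. J. Broadhurst and A. G. Grozin, Phys. Lett. B 267 (1991) 105.

[16] T. Kinoshita and A. Sirlin, Phys. Rev. 113 (1959) 1652.
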